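\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\PP}{\mathbb P}
\newcommand{\CC}{\mathbb C}
\newcommand{\OO}{\mathcal O}
\newcommand{\cd}{\operatorname{corr.deg}}
\newcommand{\irr}{\operatorname{irr}}
\newcommand{\cg}{\operatorname{cov.gon}}
\newcommand{\mfd}{\operatorname{mfd}}
\newcommand{\Bs}{\operatorname{Bs}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\van}{\mathrm{van}}

\begin{document}

\title{Slicing correspondences with complete intersections of arbitrary multidegree}
\author{Claude}
\date{Autonomous unpublished manuscript}

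\begin{abstract}
We find the asymptotic value of the correspondence degree between general complete intersections of large degree in two polarized varieties, with no restriction on the relative sizes of the degrees. For arbitrary smooth hypersurfaces of dimension $n$ and degrees $d,d'$, the same formula holds once $d\ge C(d')^{1+2/n}$, and this exponent is optimal. The main step is an extension theorem for correspondences which applies to every smooth complete intersection. It also gives the asymptotic degree of irrationality of every smooth complete intersection.
\end{abstract}

\maketitle

\section{Introduction}

Lazarsfeld and Martin \cite{LM} compare two complex projective varieties $X,X'$ of dimension $n$ by means of their \emph{correspondence degree}
$$\cd(X,X')=\min_Z\ \deg(Z/X)\deg(Z/X').$$
Here $Z\subseteq X\times X'$ runs over the irreducible $n$-folds dominating both factors. They show that it equals $(d-1)(d'-1)$ for very general hypersurfaces in $\PP^{n+1}$ of degrees $d,d'\ge 2n+2$. For very general divisors of large degrees $d,d'$ in any polarized variety they show that it has order $dd'$, and they ask when it is asymptotic to the product of the degrees of irrationality.

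We use the following notation throughout. Let $n,r,r'\ge1$. Let $M,M'$ be smooth complex projective varieties of dimensions $n+r$ and $n+r'$, with ample divisors $A,A'$. Let $X\subseteq M$ be a smooth $n$-fold which is the scheme-theoretic intersection of divisors in $|d_1A|,\dots,|d_rA|$, and define $X'\subseteq M'$ in the same way. We assume and write
$$d_1\le\dots\le d_r,\qquad d_1'\le\dots\le d'_{r'},\qquad D=d_1\cdots d_r,\qquad D'=d_1'\cdots d'_{r'}.$$
If $U\subseteq M\times M'$ is irreducible of codimension $n$ and dominates both factors, its general fibers over $M'$ and $M$ have dimensions $r$ and $r'$. Let $w,w'$ be their degrees with respect to $A,A'$, and put
$$K=\min_U\ ww'.$$
This constant was introduced by Banerjee, who proved the following.

\begin{theorem}[{\cite[Theorems 1.3 and 1.4]{Ban}}]\label{old}
Suppose that $r=r'$, that $d_r\gg d_r'\gg\dots\gg d_1\gg d_1'\gg0$, and that the intersections of the first $j$ divisors defining $X$ and $X'$ are smooth for every $j$. If $r>1$, suppose also that $A,A'$ are very ample. Then $\cd(X,X')$ is asymptotic to $KDD'$.
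\end{theorem}

Each degree here has to be large in terms of all the smaller ones. Some hypothesis is needed, because $X$ could equal $X'$. Two questions remain. The first is raised for hypersurfaces in \cite{Ban}.

\begin{question}
Does the formula hold for very general $X,X'$ as soon as all the degrees are large? For arbitrary smooth $X,X'$, how far apart must the degrees be?
\end{question}

Let $\rho(X,X')$ be the largest rank of a map $H^{n,0}(X)\to H^{n,0}(X')$ induced by a morphism of rational Hodge structures $H^n(X)\to H^n(X')$. Our main result is the following.

\begin{theorem}\label{main}
There are constants $c,C>0$, depending only on $n,M,A,M',A'$, with the following property. Let $d_1,d_1'\ge C$, and assume one of these conditions:
\begin{enumerate}
\item[(a)] the pair $(X,X')$ is general, or $X'$ is arbitrary and $X$ is general;
\item[(b)] $\rho(X,X')\le c\min(d_1,d_1')^n$;
\item[(c)] the intersection of the first $r-1$ divisors defining $X$ is smooth, and
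$$d_r\ge C\,d_1\cdots d_{r-1}\,(D')^{1+2/n}.$$
\end{enumerate}
Then
\begin{equation}\label{formula}
\Big(1-\frac C{d_1}-\frac C{d_1'}\Big)KDD'\ \le\ \cd(X,X')\ \le\ KDD'.
\end{equation}
Moreover, every correspondence computing $\cd(X,X')$ is a component of $U\cap(X\times X')$ for some $U$ computing $K$.
\end{theorem}

In (a), ``general'' refers to a dense Zariski open set, which in the second case depends on $X'$. So the first question has a positive answer in every codimension, and very general pairs are not needed. Case (c) contains Theorem \ref{old}. It replaces the chain of gaps by a single polynomial gap.

For hypersurfaces, (c) says that \eqref{formula} holds for all smooth $X,X'$ with $d\ge C(d')^{1+2/n}$. Fermat hypersurfaces show that it can fail when $d\sim\frac12(d')^{1+2/n}$, so this answers the second question for hypersurfaces up to the value of $C$. We can also bound the failure below this threshold.

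\begin{theorem}\label{hyp}
Let $r=r'=1$. For all $d,d'\ge C$ and all smooth $X\in|dA|$ and $X'\in|d'A'|$,
$$\cd(X,X')\ \ge\ \min\Big\{Kdd'-C(d+d'),\ \ c\,\frac{(dd')^{n+1}}{\rho(X,X')^2}\Big\}.$$
The second term is omitted if $\rho(X,X')=0$.
\end{theorem}

The method also applies to a single variety. Following Levinson, Stapleton and Ullery \cite{LSU}, let $\mfd_r(M,A)$ be the least $A$-degree of the general fiber of a dominant rational map $M\dashrightarrow\PP^n$. The covering gonality $\cg(X)$ is the least gonality of the curves in a family covering $X$.

\begin{theorem}\label{irr}
Every smooth complete intersection $X\subseteq M$ with $d_1\ge C$ satisfies
$$\Big(1-\frac C{d_1}\Big)\mfd_r(M,A)\,D\le\irr(X)\le\mfd_r(M,A)\,D,\qquad \cg(X)\ge\Big(1-\frac C{d_1}\Big)D.$$
Every dominant rational map $X\dashrightarrow\PP^n$ of degree at most $c\,d_1D$ extends to a rational map on $M$.
\end{theorem}

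The estimate for $\irr(X)$ is proved in \cite{LSU} for $r=1$, and that paper also treats general unbalanced complete intersections in projective space. Chen, Church and Zhao \cite{CCZ} proved that $\cg(X)\ge(1-o(1))D$ for \emph{general} complete intersections of any large multidegree in projective space. They also bound the correspondence degree of two very general complete intersections of the same multidegree in projective space \cite[Theorem 6.2]{CCZ}. They control the degrees of curves on $X$ by degeneration, which requires $X$ to be general. Theorem \ref{irr} needs only smoothness.

Our plan is that of \cite{LSU,Ban}. The fibers of a correspondence satisfy a Cayley--Bacharach condition \cite{Bast,BCD}, and this should force them onto subvarieties of $M$ of small degree. Those papers place the fibers on curves and remove one equation at a time, which is why the degrees must be unbalanced. We place the fibers on $r$-folds and remove all the equations at once. The tool is the converse to B\'ezout's inequality of Chardin--Philippon \cite{CP} and Walsh \cite{Wal}. As in \cite{HKM}, we use the fact that the generic fiber is one Galois orbit. As in \cite{CCZ}, a lower bound for the degree of a covering family of curves is an intermediate step.

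\begin{remark}
We work over $\CC$. The letters $c$ and $C$ denote small and large positive constants which depend only on $n$ and the polarized ambient varieties. They may change from one statement to the next.
\end{remark}

\subsection{Organisation}
Section \ref{defs} defines the slicing operation and states the extension theorem, Theorem \ref{ext}. Section \ref{deduce} deduces Theorems \ref{main} and \ref{hyp}. Section \ref{apps} contains the Fermat example and the proof of Theorem \ref{irr}. Sections \ref{heart} and \ref{families} prove the statements of Section \ref{defs}. Section \ref{last} comments on the hypotheses.

\section{The main definitions}\label{defs}

Let $T$ be a smooth projective variety of any dimension.

\begin{definition}
Let $P$ be $M$ or $X$. A \emph{$j$-correspondence} between $P$ and $T$ is an irreducible closed subvariety of $P\times T$ which dominates both factors and whose general fiber over $T$ has dimension $j$. Its \emph{degree} is the $A$-degree of this fiber.
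\end{definition}

\begin{definition}
Let $Z$ be a $0$-correspondence between $X$ and $T$. Pulling back to $Z$ and taking the trace defines a map
$$Z_*:H^0(X,K_X)\to H^0(T,\Omega^n_T),$$
which agrees with the action of $Z$ on cohomology. We write $\rho(Z)$ for its rank, and use the same notation for sums of $0$-correspondences. A \emph{residue} is a section of $K_X$ obtained, through adjunction, by restricting a section of $K_M+\sum d_jA$.
\end{definition}

When $T=X'$, the maps defined by $Z$ and by its transpose are adjoint for the Hodge inner products. In that case $\rho(Z)$ does not depend on the order of the factors, and $\rho(Z)\le\rho(X,X')$.

\subsection{The slicing operation $\Phi$}

\begin{proposition}\label{slice}
Let $d_1\ge C$. Let $W\subseteq M\times T$ be irreducible and dominate $T$, with general fiber of dimension $r$ and $A$-degree $w\le cd_1$.
\begin{enumerate}
\item Each component of $W\cap(X\times T)$ which dominates $X$ is a $0$-correspondence of degree at most $wD$.
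\end{enumerate}
Let $\Phi(W)$ be the sum of these components, with their intersection multiplicities.
\begin{enumerate}
\setcounter{enumi}{1}
\item We have $\Phi(W)\ne0$ if and only if $W$ dominates $M$. In that case the general fibers of $W\to M$ and of $\Phi(W)\to X$ are homologous cycles on $T$.
\item The map $\Phi(W)_*$ kills the residues and has rank at most $h^{n,0}(M)$.
\end{enumerate}
\end{proposition}

We write $\Phi'$ for the same operation for $X'\subseteq M'$. By (3), slices have small rank. The extension theorem is a converse.

\begin{theorem}\label{ext}
Let $d_1\ge C$, and let $Z$ be a $0$-correspondence of degree $b$ between $X$ and $T$. Suppose that
\begin{equation}\label{small}
b\le c\,d_1D\qquad\text{and}\qquad b\,\rho(Z)\le c\,d_1^nD.
\end{equation}
Then $Z=\Phi(W)$ for an $r$-correspondence $W$ between $M$ and $T$, whose degree $w$ satisfies
$$w\le 2b/D,\qquad (1-Cw/d_1)\,wD\le b\le wD.$$
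Any $r$-correspondence of degree at most $cd_1$ which contains $Z$ is equal to $W$. The constants do not depend on $T$.
\end{theorem}

Two further statements will let us check the condition on $\rho(Z)$.

\begin{proposition}\label{gap}
Suppose that $d_1\ge C$, that $d_r\ge Cd_1\cdots d_{r-1}$, and that the intersection of the first $r-1$ divisors defining $X$ is smooth. Let $Z$ be a $0$-correspondence of degree $b$ between $X$ and $T$, with $b\le cd_r^2$ and $b\rho(Z)\le cd_r^{n+1}$. Then $\rho(Z)\le h^{n,0}(M)$.
\end{proposition}

\begin{proposition}\label{general}
Let $d_1,d_1'\ge C$, and let $X,X'$ be as in Theorem \ref{main}(a). Every $0$-correspondence $Z$ between $X$ and $X'$ with $\deg(Z/X)\deg(Z/X')\le KDD'$ satisfies
$$\rho(Z)\le\max\{h^{n,0}(M),h^{n,0}(M')\}.$$
\end{proposition}

\section{Proof of Theorems \ref{main} and \ref{hyp}}\label{deduce}

In this section we assume the results of Section \ref{defs}, and we take $d_1,d_1'$ large. For a $0$-correspondence $Z\subseteq X\times X'$ we write $a=\deg(Z/X)$ and $b=\deg(Z/X')$.

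\begin{proposition}\label{upper}
For all smooth $X,X'$ we have $\cd(X,X')\le KDD'$.
\end{proposition}
\begin{proof}
Choose $U$ with $ww'=K$, and regard it as an $r'$-correspondence between $M'$ and $T=M$. Let $W\subseteq M\times X'$ be a component of $\Phi'(U)$. By Proposition \ref{slice}(1), $W\to M$ is generically finite of degree at most $w'D'$. By part (2), $W$ is an $r$-correspondence of degree at most $w$ between $M$ and $X'$. By the same proposition, a component of $\Phi(W)$ has $b\le wD$ and $a\le w'D'$.
\end{proof}

\begin{proposition}\label{lower}
Suppose that $ab\le KDD'$ and that $Z$ satisfies \eqref{small}. Then $Z=\Phi(\Phi'(U))$ for some $U$ computing $K$, and $ab\ge(1-C/d_1-C/d_1')KDD'$.
\end{proposition}
\begin{proof}
Theorem \ref{ext} gives $Z=\Phi(W)$, where $W\subseteq M\times X'$ has degree $w\le2b/D$. In particular $b\ge D/2$, so $a\le2KD'$. By Proposition \ref{slice}(2), $W\to M$ has degree $a$. Thus $W$ is also a $0$-correspondence of degree $a$ between $X'$ and $T=M$, and as such it has rank at most $h^{n,0}(M)$.

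Since $d_1'$ is large, Theorem \ref{ext} now applies to $X'\subseteq M'$. It gives $W=\Phi'(U)$, where the general fiber of $U\to M$ has degree $w'\le2a/D'$. The general fiber of $U\to M'$ has degree $w$, by Proposition \ref{slice}(2). Hence $K\le ww'\le4K$, and the two applications of Theorem \ref{ext} give
$$KDD'\ge ab\ge(1-C/d_1-C/d_1')\,ww'DD'.$$
As $ww'$ is an integer, it equals $K$ when $d_1,d_1'$ are large.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $Z$ compute $\cd(X,X')$, so that $ab\le KDD'$ by Proposition \ref{upper}. We claim that
\begin{equation}\label{rankclaim}
\rho(Z)\le c\min(d_1,d_1')^n.
\end{equation}
This is clear in case (b), and it follows from Proposition \ref{general} in case (a).

In case (c), fix a very ample multiple $H'$ of $A'$. Taking hyperplane sections inductively shows that $h^0(X',jH')\le(j+1)^n\deg_{H'}X'$. By adjunction, $jH'-K_{X'}$ is effective for some $j=O(D')$. So $\rho(Z)\le h^0(K_{X'})=O((D')^{n+1})$. Also $b\le Kd_1\cdots d_rD'$. If the constant in (c) is large enough, the hypotheses of Proposition \ref{gap} follow. Thus $\rho(Z)\le h^{n,0}(M)$, which proves \eqref{rankclaim}.

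At least one of $b/D$ and $a/D'$ is at most $\sqrt K$. Since \eqref{rankclaim} is symmetric, we may suppose that $b\le\sqrt KD$. Then \eqref{small} holds, provided that the constant in \eqref{rankclaim} is small enough. Proposition \ref{lower} finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{hyp}]
Let $Z$ compute $\cd(X,X')$, put $\rho=\rho(X,X')$, and let $c_1$ be a constant for which Theorem \ref{ext} holds on both $M$ and $M'$. If $Z$ or its transpose satisfies \eqref{small}, we apply Proposition \ref{lower}. Otherwise
$$\big(b>c_1d^2\ \text{ or }\ b\rho>c_1d^{n+1}\big)\quad\text{and}\quad\big(a>c_1(d')^2\ \text{ or }\ a\rho>c_1(d')^{n+1}\big).$$
If both inequalities involving $\rho$ hold, then $ab>c_1^2(dd')^{n+1}/\rho^2$, as required.

By symmetry it remains to treat the case $b>c_1d^2$. Then $1\le a<Kd'/(c_1d)$. In particular $a\le c_1(d')^2$, so $\rho>c_1^2\,d\,(d')^n/K$. Since $d'/d>c_1/K$, the quotient $(dd')^{n+1}/\rho^2$ is bounded by a constant. The asserted inequality is then trivial for small $c$.
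\end{proof}

\section{Some applications and examples}\label{apps}

\subsection{Fermat hypersurfaces}
Take $M=M'=\PP^{n+1}$ with the hyperplane class. The fiber product of two projections from a point shows that $K=1$. Let $X,X'$ be the Fermat hypersurfaces of degrees $d=jd'$ and $d'$. Raising the coordinates to the $j$th power gives a morphism $X\to X'$ of degree $j^{n+1}$, so
$$\cd(X,X')\le j^{n+1}=dd'\cdot\frac{d^n}{(d')^{n+2}}.$$
For $j=\lfloor\frac12(d')^{2/n}\rfloor$ this is at most $2^{-n}dd'$, and \eqref{formula} fails. The exponent $1+2/n$ therefore cannot be lowered for any $n$. Here $\rho(X,X')=\binom{d'-1}{n+1}$, so the second term in Theorem \ref{hyp} has order $j^{n+1}$. That term is thus also sharp up to the constant.

\subsection{Measures of irrationality}
\begin{proof}[Proof of Theorem \ref{irr}]
Put $\mu=\mfd_r(M,A)$, and let $W$ be the graph of a map $M\dashrightarrow\PP^n$ computing $\mu$. By Proposition \ref{slice}, $\Phi(W)$ has degree one over $X$, and it is the graph of a dominant map of degree at most $\mu D$.

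Conversely, let $Z$ be the graph of a dominant map $X\dashrightarrow\PP^n$ of degree $b\le cd_1D$. Then $\rho(Z)=0$, so $Z=\Phi(W)$ by Theorem \ref{ext}. By Proposition \ref{slice}(2), $W\to M$ is birational. So $W$ is the graph of a rational map on $M$, and $w\ge\mu$. The fiber of $W$ over a general point of $X$ is a single point. By Zariski's main theorem the map is defined there, and it extends the given one. If $b=\irr(X)$, then $w\le2\mu$, and Theorem \ref{ext} gives the lower bound.

Finally, suppose that $X$ is covered by curves of gonality $g\le D$. We may choose the family to have a base $T_0$ of dimension $n-1$. After a base change, its total space maps rationally to $T=T_0\times\PP^1$ with degree $g$. Its image in $X\times T$ is a $0$-correspondence of degree at most $g$. As $h^{n,0}(T)=0$, Theorem \ref{ext} applies, and it gives $g\ge(1-C/d_1)D$.
\end{proof}

Theorems \ref{main} and \ref{irr} reduce the question of Lazarsfeld and Martin to one about the ambient varieties. For general $X,X'$, the correspondence degree is asymptotic to $\irr(X)\irr(X')$ exactly when $K=\mfd_r(M,A)\mfd_{r'}(M',A')$. This equality can fail \cite[Section 4.1]{Ban}.

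\subsection{Slicing as a bijection}
The following is a version of \cite[Theorem 2.5]{Ban} in arbitrary codimension.

\begin{corollary}
Let $w_0\ge1$ be an integer with $d_1\ge Cw_0^2$ and $d_1^n\ge Cw_0h^{n,0}(T)$. Then $\Phi$ is a bijection from the $r$-correspondences of degree at most $w_0$ between $M$ and $T$ to the $0$-correspondences of degree at most $w_0D$ between $X$ and $T$.
\end{corollary}
\begin{proof}
Theorem \ref{ext} applies to each $Z$ of degree at most $w_0D$. It gives $Z=\Phi(W)$, and its estimates give $w<w_0+1$. Given $W$ of degree at most $w_0$, apply this to a component $Z$ of $\Phi(W)$. The uniqueness statement shows that $\Phi(W)=Z$ and that $Z$ determines $W$.
\end{proof}

\section{Proof of Theorem \ref{ext}}\label{heart}

We will work in a projective space $\PP^N$. The symbols $\lesssim$ and $\gtrsim$ denote inequalities up to a positive factor which depends \emph{only on $N$}.

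\subsection{Review of Hilbert functions}
Let $k$ be a field of characteristic zero and $S\subseteq\PP^N_k$ a reduced closed subscheme. Write $I_S$ for its ideal, $h_S$ for its Hilbert function, and $\Bs_t(S)$ for the common zero set of the forms of degree $t$ in $I_S$. These sets decrease as $t$ grows. Irreducibility always means irreducibility over $k$. We use three standard facts.

\smallskip
\noindent\emph{B\'ezout's inequality.} Let $V$ be irreducible, and let $B$ be a component of the intersection of $V$ with some hypersurfaces. If $B$ has codimension $i$ in $V$, then $\deg B$ is at most $\deg V$ times the product of the $i$ largest degrees of the hypersurfaces. To see this, cut by one hypersurface at a time and follow a component containing $B$.

\smallskip
\noindent\emph{Cones.} A reduced equidimensional $V\subsetneq\PP^N_k$ of degree $v$ is cut out by forms of degree $v$ as a set, and as a scheme at its generic points. One uses the cones over general projections of $V$ to hypersurfaces.

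\smallskip
\noindent\emph{Prime avoidance.} Suppose that $\Bs_{t_j}(S)$ has codimension at least $j$ at each generic point of $S$, for $j=1,\dots,i$. Then general forms in $I_S$ of degrees $t_1,\dots,t_i$ cut out a set of codimension $i$ at those points.

\smallskip
The next two lemmas are versions of results of Chardin--Philippon \cite{CP} and Walsh \cite{Wal}. We include proofs, as we need them over a field which is not algebraically closed.

\begin{lemma}\label{growth}
Let $B\subseteq\PP^N_k$ be reduced of pure dimension $m$. For $0\le t\le u$,
$$h_B(t)\le(t+1)^m\deg B,\qquad h_B(u)\gtrsim\Big(\frac{u+1}{t+1}\Big)^mh_B(t).$$
\end{lemma}
\begin{proof}
We may assume that $k$ is algebraically closed. In general affine coordinates, $\pi=(x_1,\dots,x_m)$ is finite of degree $\deg B$ on the affine part of $B$. Let $\alpha\le\deg B$ be the dimension of the $k(x_1,\dots,x_m)$-span of the polynomials of degree at most $t$ in the ring of rational functions on $B$. Multiplying a basis of such polynomials by monomials in $x_1,\dots,x_m$ gives $h_B(u)\ge\alpha\binom{u-t+m}{m}$.

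Choose general sets $S_1,\dots,S_m\subseteq k$ of size $t+1$. By Bertini and B\'ezout, a polynomial of degree at most $t$ which vanishes on $t+1$ general parallel hyperplane sections of a positive-dimensional variety vanishes on that variety. Applying this $m$ times, such a polynomial vanishes on $B$ if it vanishes on $\pi^{-1}(S_1\times\dots\times S_m)$. Each of these $(t+1)^m$ fibers imposes at most $\alpha$ conditions. Hence $h_B(t)\le\alpha(t+1)^m$.

This proves the first inequality, and the second when $u+1\ge2(t+1)$. For smaller $u$, use $h_B(u)\ge h_B(t)$.
\end{proof}

Let $V\subseteq\PP^N_k$ be irreducible. Following \cite{Wal}, its \emph{partial degree} $\delta_j$ is the least $t$ such that $\Bs_t(V)$ has codimension at least $j$ at the generic point of $V$. It is $\infty$ if there is no such $t$. Thus $1\le\delta_1\le\dots\le\delta_N$.

\begin{lemma}\label{partial}
Let $t\ge0$, and let $i$ be the number of $j$ with $\delta_j\le t$. Then $\Bs_t(V)$ has a component containing $V$ of codimension $i$ and degree at most $\delta_1\cdots\delta_i$. Moreover,
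$$h_V(t)\ \le\ \delta_1\cdots\delta_i\,(t+1)^{N-i}=\prod_{j=1}^N\min(\delta_j,t+1)\ \lesssim\ h_V(t).$$
In particular, $\delta_1\cdots\delta_N\lesssim\deg V$ if $V$ is a closed point.
\end{lemma}
\begin{proof}
By definition, $\Bs_t(V)$ has a component $B\supseteq V$ of codimension $i$. By prime avoidance, $B$ is a component of an intersection of hypersurfaces of degrees $\delta_1,\dots,\delta_i$. This bounds $\deg B$. Since $h_V\le h_B$, the upper bound for $h_V(t)$ follows from Lemma \ref{growth}.

Put $\mu_0=1$ and $\mu_j=\min(\delta_j,t+1)$. For $0\le j<N$, the set $\Bs_{\mu_{j+1}-1}(V)$ has a component containing $V$ of dimension at least $N-j$. This component has the same Hilbert function as $V$ in degrees less than $\mu_{j+1}$. So Lemma \ref{growth} gives
$$h_V(\mu_{j+1}-1)\gtrsim(\mu_{j+1}/\mu_j)^{N-j}\,h_V(\mu_j-1).$$
Multiplying these inequalities, we get $h_V(t)\ge h_V(\mu_N-1)\gtrsim\mu_1\cdots\mu_N$.
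\end{proof}

\subsection{Cayley--Bacharach sets}
Call a finite reduced scheme $S\subseteq\PP^N_k$ \emph{independent in degree $u$} if $h_S(u)=\deg S$. For a single closed point, failure of independence is the Cayley--Bacharach condition on its geometric points. The next lemma is a Cayley--Bacharach theorem which allows excess intersection. Its proof uses the classical B\'ezoutian determinant; compare \cite{SS}.

\begin{lemma}\label{bezoutian}
Let $g_1,\dots,g_N$ be forms of positive degrees, and put $\sigma=\sum(\deg g_i-1)$. Let $S$ be a finite reduced scheme consisting of isolated common zeros of the $g_i$. Then $S$ is independent in degree $\sigma$.

If $S$ is not independent in some degree $u\ge0$, there is a form $G$ over $k$ of degree $\sigma-u-1$ such that $G\cdot I_S\subseteq(g_1,\dots,g_N)$, and such that $G\notin(g_1,\dots,g_N)$ locally at some point of $S$.
\end{lemma}
\begin{proof}
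Dehomogenize with respect to a hyperplane missing $S$. Suppose that $S$ is not independent in degree $u$. Choose a nonzero linear form $\ell:k[S]\to k$ which kills the polynomials of degree at most $u$. Write
$$g_i(x)-g_i(y)=\sum_jb_{ij}(x,y)(x_j-y_j),\qquad\deg b_{ij}\le\deg g_i-1,$$
and put $\Delta=\det(b_{ij})$. Apply $\ell$ in the variables $y$ to define $G(x)=\ell(\Delta(x,\cdot))$. This operation lowers the total degree by at least $u+1$. So $\deg G\le e:=\sigma-u-1$.

Over $\bar k$, write $G=\sum_{z\in S(\bar k)}c_z\Delta(x,z)$, where the $c_z$ are not all zero. By Cramer's rule, $(x_j-z_j)\Delta(x,z)\in(g):=(g_1,\dots,g_N)$ for every $j$. So $\Delta(x,z)$ lies in $(g)$ locally away from $z$. At $z$, it is a transition determinant from the regular sequence $(x_j-z_j)$ to the regular sequence $(g_i)$. By Wiebe's theorem \cite[Section 2.3]{BH}, such a determinant generates the socle of $\OO_z/(g)$. Thus $G$ is nonzero in $\OO_z/(g)$ whenever $c_z\ne0$. In particular $e\ge0$, which proves the first assertion.

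Let $P$ have degree at most $t$ and vanish on $S$. Expanding $P(x)-P(y)$ in the $x_j-y_j$ and using Cramer's rule, we get
$$(P(x)-P(y))\Delta(x,y)=\sum_iR_i(x,y)(g_i(x)-g_i(y)),\qquad\deg R_i\le t+\sigma-\deg g_i.$$
Applying $\ell$ gives $PG=\sum\ell(R_i)g_i$, with $\deg\ell(R_i)\le t+e-\deg g_i$. Now homogenize $G$ in degree $e$.
\end{proof}

The following count supplies the sharp leading constant in Theorem \ref{ext}.

\begin{lemma}\label{count}
Let $V\subseteq\PP^N_k$ be irreducible of dimension $r$, and let $\Gamma$ be a smooth closed point of $V$. Let $F_1,\dots,F_r\in I_\Gamma$ have degrees $q_1,\dots,q_r$. Let $G\notin I_\Gamma$ be a form of degree $e<\min q_j$ with $G\cdot I_\Gamma\subseteq I_V+(F_1,\dots,F_r)$. Then the $F_j$ cut out exactly the reduced point $\Gamma$ on $V\setminus\{G=0\}$, and
$$\deg\Gamma\ge\deg V\cdot\prod_j(q_j-e).$$
\end{lemma}
\begin{proof}
The first assertion is immediate. For the second, pass to $\bar k$ and let $\mathcal J\subseteq\OO_V$ be the ideal sheaf generated by $F_1,\dots,F_r,G$. Let $\Lambda$ be the affine space of tuples $\xi=(\lambda,R_1,\dots,R_r)$, where $\lambda$ is a scalar and $R_j$ is a form of degree $q_j-e$. Put $F_j^\xi=\lambda F_j+GR_j$.

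The pairs $(x,\xi)$ such that the $F_j^\xi$ fail to generate $\mathcal J$ at $x$ form a closed set $\Sigma\subseteq V\times\Lambda$. Where $G\ne0$, it is the zero set of the $F_j^\xi$. Let $\Sigma^\circ\subseteq\Sigma$ be the open subset where $G\ne0$, $V$ is smooth, and the zero is transverse. It is \'etale over $\Lambda$.

Away from $\Gamma$, the $F_j$ generate $\mathcal J$ by hypothesis. So the fiber of $\Sigma$ over $\xi_0=(1,0,\dots,0)$ is $\Gamma(\bar k)$, and it lies in $\Sigma^\circ$. Since $\Sigma\to\Lambda$ is proper, $\Sigma^\circ$ is finite \'etale of degree $\deg\Gamma$ over a neighborhood of $\xi_0$. No fiber of the separated \'etale map $\Sigma^\circ\to\Lambda$ has more points than the general one. By Bertini, the fiber over $(0,R_1,\dots,R_r)$ with general $R_j$ has $\deg V\prod(q_j-e)$ points.
\end{proof}

\subsection{Traces}
\begin{definition}
A \emph{presentation} of $X\subseteq M$ consists of an embedding $M\subseteq\PP^N$ with hyperplane class $H$, forms $F_1,\dots,F_r$ of degrees $q_1\le\dots\le q_r$, and an integer $\kappa\ge1$, such that:
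\begin{enumerate}
\item $M$ is cut out as a set by forms of degree $\kappa$;
\item $X$ is an irreducible component of $M\cap\{F=0\}$, where $\{F=0\}$ denotes the common zero set of the $F_j$;
\item for $s=\sum q_j-\kappa$, some section $\theta$ of $K_M+\sum d_jA-sH$ does not vanish identically on $X$.
\end{enumerate}
\end{definition}

Presentations are constructed in Section \ref{conclusion}. For now we fix one, and we assume that
\begin{equation}\label{standing}
\kappa\le\eta q_1,
\end{equation}
where $\eta>0$ is sufficiently small in terms of $N$. In particular $q_1\ge1/\eta$. The factors implicit in $\lesssim$ will not depend on $\eta$. Until Section \ref{conclusion}, degrees of subvarieties are taken in $\PP^N$. Put
$$Q=q_1\cdots q_r,\qquad\Pi(t)=\prod_{j=1}^r\min(q_j,t+1).$$

Let $k=\CC(T)$. Call an irreducible subvariety $B\subseteq X_k$ \emph{dominant} if $B\to X$ is dominant. The dominant closed points are the generic fibers of the $0$-correspondences between $X$ and $T$. By condition (2), an irreducible subvariety of $M_k\cap\{F=0\}$ which contains a dominant subvariety is itself a dominant subvariety of $X_k$.

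The case $t=0$ of the next lemma is the usual link between vanishing traces and Cayley--Bacharach conditions \cite{Bast,BCD}. Part (2) is the catalecticant method of \cite{IK}.

\begin{lemma}\label{trace}
Let $Z=\sum m_iZ_i$ be a nonzero sum of distinct $0$-correspondences with $m_i>0$, and let $\Gamma\subseteq X_k$ be its reduced generic fiber. Suppose that $\Gamma$ is independent in degree $s-t$, where $0\le t\le s$.
\begin{enumerate}
\item The rank of $Z_*$ on the residues is at least $h_X(t)/h_\Gamma(t)$.
\item The degree $t$ part of $I_\Gamma$ is the kernel over $k$ of the matrix $\big(Z_*(RP\theta)\big)_{R,P}$, where $R$ and $P$ run over the monomials of degrees $s-t$ and $t$.
\end{enumerate}
\end{lemma}
\begin{proof}
Dehomogenize with respect to a coordinate $x_0$ which is nonzero on $X$. Let $L=\prod\CC(Z_i)$ be the coordinate ring of $\Gamma$. Then $\Omega^n_{L/\CC}=L\otimes_k\Omega^n_{k/\CC}$, and the trace of forms is $\Tr_{L/k}\otimes\,\mathrm{id}$. The residue $\omega=x_0^s\theta$ has nonzero pullback to each $Z_i$. So a general $k$-linear map $\lambda:\Omega^n_{k/\CC}\to k$ takes $(m_i\,\omega|_{Z_i})_i$ to a unit $\phi\in L$. We have
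$$\lambda\big(Z_*(RP\theta)\big)=\Tr_{L/k}(\phi RP).$$
The trace form is nondegenerate and the monomials $R$ span $L$. This proves (2).

For the same reason, there are $h=h_\Gamma(t)$ monomials $R_1,\dots,R_h$ such that a form $P$ of degree $t$ vanishes on $\Gamma$ whenever all the $\Tr(\phi R_iP)$ vanish. A form with complex coefficients which vanishes on $\Gamma$ vanishes on $X$. Thus the $\CC$-linear map $P\mapsto(Z_*(R_iP\theta))_{i=1}^h$ has rank $h_X(t)$. This proves (1).
\end{proof}

\subsection{The degree of a covering family}
Let $\nu$ be the least integer such that a general point of $X$ lies on a curve in $X$ of degree at most $\nu$. Spreading out and cutting by hyperplanes shows that every positive-dimensional dominant subvariety of $X_k$ has degree at least $\nu$.

\begin{lemma}\label{compare}
There is $c_0>0$, depending only on $N$, with the following property. Let $\Gamma$ be a dominant closed point with partial degrees $\delta_i$, and put $\varepsilon_l=\delta_{N-r+l}$ for $1\le l\le r$. Suppose that $\deg\Gamma<c_0\nu q_1$ and that $\sum\delta_i\ge\sum q_l-\tau$. Then
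$$q_l/2N\le\varepsilon_l\le q_l\qquad\text{for every $l$ with }q_l\ge2\tau.$$
\end{lemma}
\begin{proof}
We use descending induction on $l$. Let $q_l\ge2\tau$, and assume the assertion for all larger indices. Then
$$N\varepsilon_l\ge\delta_1+\dots+\delta_{N-r+l}\ge q_1+\dots+q_l-\tau\ge q_l/2.$$

Suppose that $\varepsilon_l>q_l$. By Lemma \ref{partial}, $\Bs_{q_l}(\Gamma)$ has a component $B\ni\Gamma$ of dimension at least $r-l+1$ and degree at most $\delta_1\cdots\delta_{N-r+l-1}$. The equations of $M$ and the forms $F_1,\dots,F_l$ have degree at most $q_l$, so they vanish on $B$. Hence a component of $B\cap\{F_{l+1}=\dots=F_r=0\}$ through $\Gamma$ is a dominant subvariety of $X_k$. It has positive dimension. By B\'ezout's inequality, the induction hypothesis and Lemma \ref{partial},
$$\nu\le\delta_1\cdots\delta_{N-r+l-1}\,q_{l+1}\cdots q_r\lesssim\frac{\delta_1\cdots\delta_N}{\varepsilon_l}\lesssim\frac{\deg\Gamma}{q_1}.$$
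This is a contradiction if $c_0$ is small.
\end{proof}

\begin{proposition}\label{covdeg}
We have $\nu\gtrsim Q$. If $B\subseteq X_k$ is dominant of dimension $m\ge1$ and $t\ge\kappa$, then
$$h_B(t)\gtrsim(t+1)^m\,\Pi(t).$$
\end{proposition}
\begin{proof}
Choose a family of irreducible curves of degree at most $\nu$ covering $X$, with a base $T_0$ of dimension $n-1$. A general pencil of hyperplanes turns it into a $0$-correspondence of degree at most $\nu$ between $X$ and $T_0\times\PP^1$. Let $\Gamma$ be its generic fiber. Since $h^{n,0}(T_0\times\PP^1)=0$, Lemma \ref{trace}(1) with $t=0$ shows that $\Gamma$ is not independent in degree $s$.

By prime avoidance, $\Gamma$ is an isolated zero of forms of degrees $\delta_1,\dots,\delta_N$. So Lemma \ref{bezoutian} gives $\sum\delta_i\ge s$. Also $\deg\Gamma\le\nu<c_0\nu q_1$, because $q_1\ge1/\eta$. Lemma \ref{compare} with $\tau=\kappa$, together with Lemma \ref{partial}, now yields
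$$\nu\ge\deg\Gamma\gtrsim\varepsilon_1\cdots\varepsilon_r\gtrsim Q.$$

For the second assertion, Lemma \ref{partial} gives a component $B^*\supseteq B$ of $\Bs_t(B)$ with $h_B(t)\gtrsim(t+1)^{\dim B^*}\deg B^*$. It lies in $M_k$ because $t\ge\kappa$. Let $B'\supseteq B$ be a component of $B^*\cap\{F=0\}$, and let $i\le r$ be its codimension in $B^*$. Then $\dim B^*\ge m+i$. Since $B'$ is dominant,
$$Q\lesssim\deg B'\le q_{r-i+1}\cdots q_r\deg B^*.$$
Therefore $h_B(t)\gtrsim q_1\cdots q_{r-i}(t+1)^{m+i}\ge(t+1)^m\Pi(t)$.
\end{proof}

\subsection{Well-definedness}
\begin{proposition}\label{welldef}
The conclusions of Proposition \ref{slice} hold for every irreducible $W\subseteq M\times T$ whose generic fiber over $T$ has dimension $r$ and degree $v<\nu q_1/Q$ in $\PP^N$.
\end{proposition}
\begin{proof}
(1) We argue as in \cite{LSU,Ban}. Choose a birational modification $\tilde T\to T$ over which the strict transform $\tilde W$ is flat. Let $\tilde Z$ be a component of $\tilde W\cap(X\times\tilde T)$ which dominates $X$. Since $X$ is locally defined by $r$ equations, $\dim\tilde Z\ge\dim T$.

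Let $B$ be the generic fiber of $\tilde Z$ over its image in $\tilde T$. It is dominant, and it is a component of the intersection of $\{F=0\}$ with an $r$-fold of degree at most $v$. If $\dim B>0$, then B\'ezout's inequality gives $\nu\le\deg B\le vQ/q_1$, contrary to hypothesis. So $\dim B=0$, and $\tilde Z$ is generically finite and dominant over $\tilde T$. Every component of $W\cap(X\times T)$ dominating $X$ is the image of such a $\tilde Z$, and so is a $0$-correspondence. Its generic fiber is an isolated point of the intersection of $W_k$ with the $r$ divisors defining $X$. This gives the bound $wD$.

(2) If $W$ dominates $M$, then $W\cap(X\times T)$ surjects onto $X$. Conversely, suppose that $\Phi(W)\ne0$. By (1), the fiber of $W\to M$ over a general $x\in X$ is nonempty of dimension $\dim T-n=\dim W-\dim M$. So $W$ dominates $M$. The restriction of the class $[W]$ to $X\times T$ is represented by $\Phi(W)$ plus a cycle which does not dominate $X$. Restricting further to $\{x\}\times T$ proves the statement about fibers.

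(3) A holomorphic $n$-form on $X$ pulls back to zero on any variety which does not dominate $X$. So by the projection formula, $\Phi(W)_*$ factors through the Gysin map $H^{n,0}(X)\to H^{n+r,r}(M)$. This map is Serre dual to the restriction $H^n(M,\OO_M)\to H^n(X,\OO_X)$, which gives the bound on the rank. The product of a residue with a class from $H^n(M,\OO_M)$ is the restriction of a class in $H^n(M,K_M+\sum d_jA)$. That group is zero by Kodaira vanishing. So the Gysin map kills the residues.
\end{proof}

\subsection{Surjectivity}
The next proposition shows that a correspondence of small degree is either a slice or has a trace of large rank.

\begin{proposition}\label{dichotomy}
Let $Z$ be a $0$-correspondence between $X$ and $T$ with generic fiber $\Gamma$. Suppose that its degree is $b=\beta Q$, with $\beta\le\eta q_1$. Then one of the following holds.
\begin{enumerate}
\item[(I)] We have $Z=\Phi(W)$ for an $r$-correspondence $W$ whose generic fiber $V$ has degree $v\lesssim\beta$, and
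$$b\ge v\prod_j(q_j-Nv-\kappa).$$
Every form over $k$ of degree less than $q_1/2N$ which vanishes at $\Gamma$ vanishes on $V$.
\item[(II)] There are a nonzero effective sum $Z_1$ of $0$-correspondences and an integer $t$ with $\eta q_1\le t\le s$ such that $Z_{1*}=\pm Z_*$ on the residues. The reduced generic fiber $\Gamma_1$ of $Z_1$ is independent in degree $s-t$, and $h_{\Gamma_1}(t)\lesssim\beta\,\Pi(t)$.
\end{enumerate}
In case \textup{(I)} we have $\rho(Z)\le h^{n,0}(M)$. In case \textup{(II)} we have
\begin{equation}\label{bigrank}
\min\{\rho(Z),\rho(Z_1)\}\gtrsim(\eta q_1)^n/\beta.
\end{equation}
\end{proposition}
\begin{proof}
The rank bound in case (I) follows from Proposition \ref{welldef}. The bound \eqref{bigrank} follows from Lemma \ref{trace}(1) and from Proposition \ref{covdeg} with $B=X_k$. It remains to prove that (I) or (II) holds.

Let $u$ be the least degree in which $\Gamma$ is independent, and put $t=\max(s-u,0)$. Let $\delta_i$ and $\varepsilon_l$ be as in Lemma \ref{compare}. Prime avoidance and Lemma \ref{bezoutian} give $\sum\delta_i\ge u\ge s-t$. By Proposition \ref{covdeg}, $b\le\eta q_1Q<c_0\nu q_1$. So Lemma \ref{compare} applies with $\tau=\kappa+t$.

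\smallskip
\emph{Step 1: the case $t\ge\eta q_1$.} Here $\tau\le2t$ by \eqref{standing}. For each $l$, either $q_l<4t$ or $\varepsilon_l\ge q_l/2N$. In both cases $\max(\varepsilon_l,t+1)\gtrsim\max(q_l,t+1)$. By Lemma \ref{partial},
$$h_\Gamma(t)\le\prod_{i=1}^N\frac{\delta_i\,(t+1)}{\max(\delta_i,t+1)}\lesssim b\prod_{l=1}^r\frac{t+1}{\max(q_l,t+1)}=\beta\,\Pi(t).$$
So (II) holds with $Z_1=Z$. From now on we assume that $t<\eta q_1$.

\smallskip
\emph{Step 2: construction of $V$.} Now $2\tau\le q_1$, so $\varepsilon_l\ge q_l/2N$ for every $l$. Lemma \ref{partial} gives $\delta_1\cdots\delta_{N-r}\lesssim\beta\le\eta q_1$. In particular $\delta_{N-r}<\varepsilon_1$. By the same lemma, $\Bs_{\varepsilon_1-1}(\Gamma)$ has a component $V\ni\Gamma$ of dimension $r$ and degree $v\lesssim\beta$. By construction,
\begin{equation}\label{same}
I_\Gamma\text{ and }I_V\text{ agree in all degrees less than }q_1/2N.
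\end{equation}
It follows that $V\subseteq M_k$. Let $W\subseteq M\times T$ be its closure. Since $v\lesssim\eta q_1$ and $\nu\gtrsim Q$, Proposition \ref{welldef} applies to $W$. Hence every point of $V\cap\{F=0\}$ which lies over the generic point of $X$ is isolated. These points are the generic fibers of the components of $\Phi(W)$, and $\Gamma$ is one of them.

Choose $g_1,\dots,g_{N-r}\in I_V$ of degree $v$ whose differentials are independent at the generic point of $V$. Some maximal minor of their Jacobian matrix is not in $I_V$. It has degree at most $Nv$, so by \eqref{same} it does not vanish at $\Gamma$. Thus $V$ is smooth at $\Gamma$, and the $g_i$ generate its ideal there.

\smallskip
\emph{Step 3: counting points.} The point $\Gamma$ is an isolated zero of $g_1,\dots,g_{N-r},F_1,\dots,F_r$, and it is not independent in degree $s-t-1$. Lemma \ref{bezoutian} gives a form $G$ of degree
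$$e\le Nv+\kappa+t\lesssim\eta q_1$$
with $G\cdot I_\Gamma\subseteq I_V+(F_1,\dots,F_r)$. Locally at $\Gamma$, the form $G$ is not in the ideal of the $g_i$, so $G\notin I_V$. By \eqref{same}, $G\notin I_\Gamma$. Lemma \ref{count} now shows that
\begin{equation}\label{many}
b\ge v\prod_j(q_j-e).
\end{equation}
It also shows that $\Phi(W)=Z+Z_1$, where $Z_1$ is effective and its reduced generic fiber $\Gamma_1$ lies in $V\cap\{G=0\}$. By Proposition \ref{welldef}, $Z_{1*}=-Z_*$ on the residues.

\smallskip
\emph{Step 4: the residual cycle.} Suppose first that $Z_1=0$. Then $Z_*$ kills the residues. By Lemma \ref{trace}(1), $\Gamma$ is not independent in degree $s$, so $t=0$. Now \eqref{many} and \eqref{same} give (I).

Suppose that $Z_1\ne0$, and put $e'=\max(e,v)$. The set $\Bs_{e'}(\Gamma_1)$ lies in $V\cap\{G=0\}$, which has codimension $N-r+1$. For $2\le l\le r$, the set $\Bs_{q_l}(\Gamma_1)$ lies in $V\cap\{F_1=\dots=F_l=0\}$. The latter has codimension $N-r+l$ at the points of $\Gamma_1$, since these points are isolated in $V\cap\{F=0\}$. By prime avoidance, $\Gamma_1$ consists of isolated common zeros of $N-r+1$ forms of degree $e'$ and forms of degrees $q_2,\dots,q_r$. By Lemma \ref{bezoutian}, it is independent in degree
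$$Ne'+q_2+\dots+q_r=s-(q_1-\kappa-Ne')\le s-t_1,\qquad t_1:=\lfloor q_1/2\rfloor.$$
Finally, Lemma \ref{growth} applied to $V\cap\{G=0\}$ gives
$$h_{\Gamma_1}(t_1)\le ev\,(t_1+1)^{r-1}\lesssim\beta\,(t_1+1)^r=\beta\,\Pi(t_1).$$
So (II) holds with $t_1$ in place of $t$.
\end{proof}

\subsection{Conclusion of the proofs}\label{conclusion}
We first construct a presentation. Fix $p$ such that $jA$ is very ample for all $j\ge p$, and embed $M$ in $\PP^N$ by $H=pA$. Put
$$q_j=\lceil d_j/p\rceil+1,\qquad E_j=(pq_j-d_j)A.$$
Then $p\le pq_j-d_j<2p$, so $E_j$ is very ample. Multiply the equation of the $j$th divisor defining $X$ by a section of $E_j$ which does not vanish identically on $X$. For $d_1$ large, the product is the restriction of a form $F_j$ of degree $q_j$.

Choose $\kappa$ so that $M$ is cut out in degree $\kappa$ and $K_M+\kappa H-jA$ is globally generated for $0\le j\le2pr$. Since $K_M+\sum d_jA-sH=K_M+\kappa H-\sum E_j$, we obtain a presentation. Neither $N$ nor $\kappa$ depends on $X$, so \eqref{standing} holds for $d_1\ge C$. An $r$-fold of $A$-degree $w$ has degree $v=p^rw$ in $\PP^N$. Proposition \ref{slice} therefore follows from Propositions \ref{covdeg} and \ref{welldef}.

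\begin{proof}[Proof of Theorem \ref{ext}]
For small $c$, the first inequality in \eqref{small} lets us apply Proposition \ref{dichotomy}, and the second contradicts \eqref{bigrank}. So (I) holds. Thus $Z=\Phi(W)$, with $w=O(b/D)$. Since $pq_j\ge d_j$,
$$b\ge w\prod_j\big(d_j-p(Np^rw+\kappa)\big)\ge(1-Cw/d_1)\,wD.$$
Here we have taken $c$ so small that all the factors are positive and $Cw/d_1\le1/2$. This also gives $w\le2b/D$. The bound $b\le wD$ is part of Proposition \ref{slice}.

If an $r$-correspondence of degree at most $cd_1$ contains $Z$, its generic fiber is cut out by forms of degree less than $q_1/2N$. By (I) it contains $V$, and so it equals $V$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{gap}]
Let $Y$ be the intersection of the first $r-1$ divisors. Put $\kappa_Y=\max(\kappa,q_{r-1})$, or $\kappa_Y=\kappa$ if $r=1$. Multiplying the equations of these divisors by all sections of the $E_j$ shows that $Y$ is cut out in degree $\kappa_Y$. The divisor
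$$K_Y+d_rA-(q_r-\kappa_Y)H=\Big(K_M+\kappa_YH-E_r+\sum_{j<r}d_jA\Big)\Big|_Y$$
is globally generated. So $Y\subseteq\PP^N$, $F_r$ and $\kappa_Y$ form a presentation of the hypersurface $X\subseteq Y$. Our hypothesis on $d_r$ gives $\kappa_Y\le\eta q_r$.

The constants in Proposition \ref{dichotomy} depend only on $N$, and not on $Y$. We apply it to this presentation, with $\beta=b/q_r$. For small $c$ we have $\beta\le\eta q_r$, and \eqref{bigrank} fails. Hence $\rho(Z)\le h^{n,0}(Y)$. Since $\dim Y=n+1$, the Lefschetz theorem gives $h^{n,0}(Y)=h^{n,0}(M)$.
\end{proof}

\section{Correspondences in families}\label{families}

In this section we prove Proposition \ref{general}. For very general pairs one could use the independence of Hodge structures, as in \cite{LM}. To obtain a Zariski open set, we show that the cycles $Z_1$ of Proposition \ref{dichotomy} lie in a bounded family. Fix the two multidegrees, with $d_1,d_1'\ge C$. Put $h=\max\{h^{n,0}(M),h^{n,0}(M')\}$, and let $H'$ be the analogue of $H$ on $M'$.

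\begin{proposition}\label{bounded}
There is a number $R$, depending only on the ambient data and the multidegrees, with the following property. Suppose that some $0$-correspondence $Z$ between $X$ and $X'$ has $\deg(Z/X)\deg(Z/X')\le KDD'$ and $\rho(Z)>h$. Then there is a sum $Z_1$ of $0$-correspondences with $\rho(Z_1)>h$, all of whose components have $(H+H')$-degree at most $R$.
\end{proposition}
\begin{proof}
The statement is symmetric, so we may assume that $\deg(Z/X')\le\sqrt KD$. Apply Proposition \ref{dichotomy} with $T=X'$. Here $\beta$ is bounded by a constant. Case (I) is excluded, so we obtain $Z_1,\Gamma_1,t$ as in (II). By \eqref{bigrank}, $\rho(Z_1)>h$ when $d_1$ is large.

The points of $\Gamma_1$ are isolated in $X_k\cap\Bs_t(\Gamma_1)$. Indeed, a positive-dimensional component $B$ through one of them would be dominant. Proposition \ref{covdeg} would then give
$$(t+1)\Pi(t)\lesssim h_B(t)\le h_{\Gamma_1}(t)\lesssim\beta\,\Pi(t),$$
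which is impossible for $t\ge\eta q_1$ and $d_1$ large.

By Lemma \ref{trace}(2), the degree $t$ part of $I_{\Gamma_1}$ is the kernel of a matrix with entries in $H^0(X',K_{X'})$. Let $j\le\binom{s+N}{N}$ be the rank of this matrix over $k$. By Cramer's rule, the kernel is spanned by forms whose coefficients are sections of $jK_{X'}$. So the components of $Z_1$ are components of the common zero set of some sections of $tH+jK_{X'}$ on $X\times X'$. Both $t$ and $j$ are bounded in terms of the multidegrees. By adjunction, this zero set is then cut out by sections of a bounded multiple of $H+H'$. B\'ezout's inequality gives $R$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{general}]
Let $H_\van(X)$ be the kernel of the Gysin map $H^n(X)\to H^{n+2r}(M)$. By the proof of Proposition \ref{welldef}, its $(n,0)$-part contains the residues and has codimension at most $h$ in $H^{n,0}(X)$.

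Let $\mathcal S,\mathcal S'$ be the irreducible varieties of tuples of equations defining smooth $X,X'$. Let $\mathcal E\subseteq\mathcal S\times\mathcal S'$ consist of the pairs for which some $n$-dimensional subvariety of $X\times X'$ of degree at most $R$ acts nontrivially on $H_\van(X)$. By Proposition \ref{bounded}, the desired conclusion holds outside $\mathcal E$. These subvarieties are parametrized by a scheme of finite type, and their classes are locally constant in families. So $\mathcal E$ is constructible. It therefore suffices to show that $\mathcal E$ is not dense in any $\mathcal S\times\{X'\}$.

Suppose that it is dense for some $X'$. Fix general choices of the first $r-1$ equations, cutting out a smooth variety $Y$, and vary the last equation. Then $X$ runs through the smooth hyperplane sections of $Y$ in the embedding given by $d_rA$. By the Lefschetz theorem, $H_\van(X)$ is the usual vanishing cohomology of $X\subseteq Y$. By Picard--Lefschetz theory, it is an irreducible local system, also with complex coefficients \cite[Section 3.2]{Voi}.

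Over a Galois \'etale cover of a dense open set of such $X$, there is a family of subvarieties of $X\times X'$ acting nontrivially on $H_\van$. Taking the adjoint gives a nonzero morphism from the constant variation of Hodge structure $H^n(X')$ to $H_\van$. The images of its Galois conjugates span a local subsystem which descends, so they span all of $H_\van$. Thus $H_\van$ is locally a quotient of a constant variation, and its $(n,0)$-part is a complex local subsystem. This part is nonzero because it contains the residues. It is proper because it differs from its complex conjugate. This contradicts irreducibility.
\end{proof}

\section{Usage of the hypotheses}\label{last}

Smoothness of $X$ enters through the traces: we need residues to be holomorphic forms. Theorem \ref{ext} makes no assumption on the intermediate intersections.

In Theorem \ref{main}(c), however, smoothness of the intersection $Y$ of the first $r-1$ divisors cannot be dropped. Let $X'\subseteq\PP^{n+1}$ be a smooth hypersurface of degree $e$, and let $Y\subseteq\PP^{n+2}$ be the cone over it. Let $X$ be the intersection of $Y$ with a general hypersurface of degree $d\ge e$. Then $X$ is smooth, and projection from the vertex gives $\cd(X,X')\le d$, while $DD'=de^2$. So \eqref{formula} fails for large $e$, however large $d$ is.

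For hypersurfaces, the error term in \eqref{formula} has the correct order, as the value $(d-1)(d'-1)$ of \cite{LM} shows. The size of the gap in (c) is also correct for hypersurfaces, by Section \ref{apps}. We do not claim that the gap in (c) is optimal in higher codimension.

\end{document}
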